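\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\one}{\mathbf{1}}
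\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\setcounter{tocdepth}{1}

\title{The rationality of the space of harmonic two-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Up to sign, the linearly full harmonic maps $S^2\to S^{2n}$ of area $4\pi d$ form a complex algebraic variety $\sH_{n,d}$ with an action of $\SO(2n+1,\C)$. We show that $\sH_{n,d}$ is rational for all $n$ and all $d\ge n(n+1)/2$. More precisely, it is equivariantly birational to $\SO(2n+1,\C)\times\A^{2N}$, where $N=d-n(n+1)/2$. The birational map is explicit, and gives the general minimal two-sphere of prescribed area by a closed formula in independent parameters. As a consequence, every harmonic map from $S^2$ to a round sphere is a smooth limit of harmonic maps given by rational functions with coefficients in $\Q$.
\end{abstract}
\maketitle

\tableofcontents

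\section*{Introduction}

Harmonic maps from the two-sphere to a round sphere, or equivalently branched minimal two-spheres, are algebraic objects. This was discovered by Calabi \cite{Cal} and developed by Barbosa \cite{Bar}. A non-constant map of this kind is linearly full in a sphere of even dimension $2n$, and its area is $4\pi d$ for an integer $d\ge n(n+1)/2$. Up to sign, it is the projection of a horizontal rational curve of degree $d$ in the twistor space of $S^{2n}$. The classification of harmonic two-spheres thus becomes the problem of describing the variety $\sH_{n,d}$ of full horizontal curves of degree $d$.

Horizontality is a differential equation, and it can be solved in terms of arbitrary meromorphic functions, as in Bryant's formula for $S^4$ \cite{Bry}. Such a formula does not parametrize the solutions of a given area, because the degree of the resulting curve depends on coincidences among the zeros and poles of the functions and their derivatives. Once the degree is fixed, one has a system of non-linear equations, and the question is whether this system can be solved in free parameters.

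For $n=1$ there are no equations, and for the least area $d=n(n+1)/2$ the solutions form one orbit of the complex orthogonal group \cite{Bar}. For $S^4$, Verdier \cite{Ver} and Loo \cite{Loo} determined the irreducible components of the space of harmonic maps and their dimension, and Bolton and Woodward \cite{BW1, BW2} gave a detailed description for $d\le5$. Guest and Ohnita \cite{GO} and Kotani \cite{Kot} proved that the space of all harmonic two-spheres of given area in $S^m$, $m\ge3$, full or not, is connected. The infinitesimal theory is studied in \cite{LW, Kar, BM}. The work closest to ours is that of Fern\'andez \cite{Fer}, who proved the conjecture of Bolton and Woodward that $\sH_{n,d}$ has dimension $2d+n^2$, and reduced the construction of its points to a system of determinantal equations. As far as we know, the birational type of $\sH_{n,d}$ has not been determined, apart from $n=1$ and a few cases of small area.

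In this paper we solve these equations for all $n$ and $d$. Put $N=d-n(n+1)/2$. To a monic polynomial $p$ of degree $N$ with simple non-zero roots and a polynomial $b$ of degree $<N$ we attach a horizontal curve $W_{p,b}$, by a formula which only requires the inversion of a matrix of size $2N$. Our main result, Theorem~\ref{thm:Main}, is that $(g,p,b)\mapsto g\cdot W_{p,b}$ is a birational map
\[
\SO(2n+1,\C)\times\A^{2N}\dashrightarrow\sH_{n,d}.
\]
In particular $\sH_{n,d}$ is rational, and the $2N$ coefficients of $p$ and $b$ freely generate the field of invariants of the orthogonal group. The proof shows along the way that $\sH_{n,d}$ is irreducible, and it recovers Fern\'andez's dimension formula. The statement is a birational one: every full harmonic two-sphere of area $4\pi d$ is a limit of those given by the formula, but we do not describe the locus which the formula misses.

The method comes from integrable systems. Fern\'andez's equations say that a certain symmetric matrix has corank at least $n$. We make this matrix the constant term of a quadratic pencil, of the kind that governs the poles of solutions of the BKP equation in the work of Rudneva and Zabrodin \cite{RZ}. The polynomial $p$ records the non-zero eigenvalues of the pencil, and $b$ records the norming constants. Passing from poles to such data is the idea behind Krichever's construction of rational solutions of the KP equation \cite{Kri} and Wilson's bispectral involution \cite{Wil}, and our residue pairing is that of the BKP hierarchy \cite{DJKM}. Scavia, Tschinkel and Zhang \cite{STZ} have recently used spectral coordinates of a Calogero-Moser matrix to solve Noether's problem for the alternating groups. In our situation the pencil is highly degenerate at the eigenvalue zero, and the main point is that the data at this eigenvalue reconstruct the twistor space itself. We assume no results from integrable systems.

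In \S1 we recall the twistor correspondence and the determinantal equations, and in \S2 we construct the curves $W_{p,b}$. The main theorem is stated in \S3, and proved there using three propositions which occupy the next three sections. These treat, in turn, the determinant of the pencil, the behavior of its inverse at the eigenvalues, and the recovery of the curve. The last section gives an application to harmonic maps with rational coefficients.

All varieties are over $\C$ and carry their reduced structure. We fix $n\ge1$ and put $\delta=n(n+1)/2$.

\section{Horizontal rational curves}

Let $E$ be a complex vector space of dimension $2n+1$ with a non-degenerate symmetric form $\la\ ,\ \ra$, let $G=\SO(E)$, and let $Z$ be the variety of isotropic $n$-planes in $E$. This is a homogeneous $G$-variety of dimension $\delta$. Its Picard group is generated by the very ample spinor bundle $\sO(1)$, whose square is the Pl\"ucker bundle.

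We regard a morphism $W:\P^1\to Z$ as a subbundle of $E\otimes\sO_{\P^1}$, and we write $x$ for the coordinate on $\P^1$. The \emph{degree} of $W$ is that of $W^*\sO(1)$. We call $W$ \emph{horizontal} if $\la s_1',s_2\ra=0$ for all local sections $s_1,s_2$ of $W$, and \emph{full} if no non-zero vector of $E$ lies in every $W(x)$. The full horizontal morphisms of degree $d$ form a locally closed $G$-stable subvariety $\sH_{n,d}$ of the space of morphisms of degree $d$.

Choose an isometry of $E$ with the complexification of Euclidean space $\R^{2n+1}$. The twistor projection $\pi:Z\to S^{2n}$ sends an isotropic plane $W$ to the oriented real unit normal of $W\oplus\overline W$. The link with harmonic maps is the following classical theorem; see also \cite{GO, Fer}.

\begin{theorem}[Calabi \cite{Cal}, Barbosa \cite{Bar}]\label{thm:Calabi}
A non-constant harmonic map $S^2\to S^m$ is linearly full in an equatorial sphere of even dimension, and its area is a multiple of $4\pi$. The linearly full harmonic maps $S^2\to S^{2n}$ of area $4\pi d$ are exactly the maps $\pm\pi\circ W$ with $W\in\sH_{n,d}$. The sign and the curve $W$ are determined by the map.
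\end{theorem}

Fix coordinates $(\xi,\theta,\zeta)\in\C^n\oplus\C\oplus\C^n$ on $E$ in which the quadratic form is $2\xi\cdot\zeta+\theta^2$. Let $K=\{\xi=0,\ \theta=0\}\in Z$, so that $K^\perp=\{\xi=0\}$. The big cell $U=\{W\mid W\cap K^\perp=0\}\cong\A^\delta$ consists of the planes
\[
\{(\xi,\ \alpha\cdot\xi,\ B\xi)\mid\xi\in\C^n\},\qquad \alpha\in\C^n,\quad B+B^t+\alpha\alpha^t=0 .
\]
Its complement $D$ is a reduced irreducible divisor in $|\sO(1)|$, and the determinant of the projection $\xi:W\to\C^n$ vanishes along $2D$. The functions $\alpha_i$ are quotients of spinor coordinates by the equation of $D$, so they have at most simple poles along $D$. A curve which meets $U$ is horizontal if and only if
\begin{equation}\label{eqn:Hor}
B'=-\alpha\,(\alpha')^t .
\end{equation}
It is then full if and only if $\alpha_1',\ldots,\alpha_n'$ are linearly independent: by \eqref{eqn:Hor}, the vector $(\xi,\alpha\cdot\xi,B\xi)$, with $\xi$ constant, is constant exactly when $\alpha'\cdot\xi=0$.

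\begin{ex}\label{ex:Monomial}
Take integers $0<k_1<\cdots<k_n$ and put $\alpha_i=x^{k_i}$, $B_{ij}=-k_jx^{k_i+k_j}/(k_i+k_j)$. This is a full horizontal curve. Its Pl\"ucker coordinates are monomials of degree at most $2\sum k_i$. One of them is $1$, and $\det B$ has degree exactly $2\sum k_i$ by Cauchy's determinant formula. The curve therefore has degree $\sum k_i$, and so $\sH_{n,d}\ne\emptyset$ for all $d\ge\delta$.
\end{ex}

Let $\Conf_d\subset\C^d$ be the set of tuples $z=(z_1,\ldots,z_d)$ with distinct entries, and let $Y=\Conf_d\times\C^d$. For $(z,\lambda)\in Y$, let $M=M(z,\lambda)$ be the symmetric matrix with entries
\[
M_{ll}=\lambda_l,\qquad M_{lm}=\frac1{(z_l-z_m)^2}\quad(l\ne m).
\]
We call a meromorphic function $h(x)$ on $\C$ \emph{admissible} if it is regular away from the $z_l$, and at each $z_l$ has an expansion of the form
\[
h=\frac{a_l}{x-z_l}+\beta_l+\lambda_la_l\,(x-z_l)+\cdots,
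\]
where $a_l=0$ is allowed. If $h_1$ and $h_2$ are admissible, then $h_1\,dh_2$ has residue zero at each $z_l$. For $a\in\C^d$, the function
\[
h_a(x):=\sum_{l}\frac{a_l}{x-z_l}
\]
is admissible if and only if $Ma=0$.

Let $\sT$ be the variety of tuples $(z,\lambda,A,W_0)$ such that\\[5pt]
i. $(z,\lambda)\in Y$ and $W_0\in U$,\\[3pt]
ii. $A$ is a $d\times n$ matrix of rank $n$ with no zero row,\\[3pt]
iii. $M(z,\lambda)A=0$.\\[5pt]
The symmetric group $\mathfrak S_d$ acts freely on $\sT$. The following description is essentially that of \cite{Fer}; we include a proof.

\begin{lemma}\label{lem:Chart}
1. For each point of $\sT$ there is a unique horizontal curve $W$ with $W(\infty)=W_0$ such that $\alpha_i-h_{a}$ is constant when $a$ is the $i$th column of $A$. This defines a morphism $\sT\to\sH_{n,d}$.\\[5pt]
2. The induced morphism $\sT/\mathfrak S_d\to\sH_{n,d}$ is injective and has dense image.\\[5pt]
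3. Every irreducible component of $\sT$ has dimension at least $2d+n^2$.
\end{lemma}

\begin{proof}
Suppose that $\alpha=a/t+\beta+ct+\cdots$ with $t=x-z_l$ and $a,\beta,c\in\C^n$. Then
\begin{equation}\label{eqn:Polar}
\alpha(\alpha')^t=-\frac{aa^t}{t^3}-\frac{\beta a^t}{t^2}+\frac{ac^t-ca^t}{t}+O(1).
\end{equation}

For (1), the $\alpha_i$ are admissible, so $c=\lambda_la$ and the residues in \eqref{eqn:Polar} vanish. Also $\alpha(\alpha')^t=O(x^{-2})$ at infinity. Hence \eqref{eqn:Hor} has a unique rational solution $B$ with the prescribed value at $\infty$, and $B+B^t+\alpha\alpha^t$ is constant, hence zero. The resulting curve is full because $A$ has rank $n$. Near $z_l$ we have $B=-(a/2t^2+\beta/t)a^t+O(1)$ with $a\ne0$. So for a regular germ $\xi(t)$, the section $(\xi,\alpha\cdot\xi,B\xi)$ is regular if and only if $a\cdot\xi\equiv0\bmod t^2$. The determinant of the projection $\xi$ thus vanishes to order two at $z_l$. This gives $W^*D=\sum_lz_l$, and $W$ has degree $d$. The spinor coordinates of $W$, normalized so that the equation of $D$ is $\prod_l(x-z_l)$, are then polynomials of degree $\le d$ whose coefficients are regular functions on $\sT$. So we have a morphism.

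For (2), $\alpha$ determines $z$, $A$ and $\lambda$ up to a permutation, since the rows of $A$ are non-zero. Now let $W\in\sH_{n,d}$ be such that $W(\infty)\in U$ and $W^*D$ consists of $d$ distinct points $z_l$. Then $\alpha$ has at most simple poles, located at the $z_l$. It does have a pole at each $z_l$, as otherwise $B$ would also be regular there by \eqref{eqn:Hor}, and $W(z_l)$ would lie in $U$. By \eqref{eqn:Hor} the residue in \eqref{eqn:Polar} is zero, so $c=\lambda_la$ for some $\lambda_l$. Thus $W$ comes from $\sT$. For arbitrary $W\in\sH_{n,d}$, Kleiman's transversality theorem \cite{Kle} shows that $gW$ has the two properties just used for all $g$ in a dense open subset of $G$. Hence $W$ is in the closure of the image.

For (3), the matrix $MA$ lies in the space of $d\times n$ matrices $Q$ with $A^tQ$ symmetric. As $A$ varies among matrices of rank $n$, these spaces form a vector bundle of rank $dn-n(n-1)/2$. So $\sT$ is the zero locus of a section of a bundle of this rank on a smooth variety of dimension $2d+dn+\delta$.
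\end{proof}

\section{The curve attached to a pair of polynomials}

We now choose a particular model for $E$. Let $y$ be a new variable. For $\eta\in\C$, and Laurent series $f$ at $\eta$ and $g$ at $-\eta$, put
\[
\la f,g\ra_\eta:=\Res_{y=\eta}\ y\,f(y)\,g(-y)\,dy .
\]
We have $\la y^i,y^j\ra_0=(-1)^j$ if $i+j=-2$, and $\la y^i,y^j\ra_0=0$ otherwise. Thus $\la\ ,\ \ra_0$ induces a non-degenerate symmetric form on
\[
E:=y^{-n-1}\C[[y]]\big/y^{n}\C[[y]],
\]
a space of dimension $2n+1$. We use this model from now on, and write $[f]$ for the class of $f$ in $E$.

For $\eta\ne0$, $f=r/(y-\eta)+s+\cdots$ and $g=\tilde r/(y+\eta)+\tilde s+\cdots$, one finds
\begin{equation}\label{eqn:Pairing}
\la f,g\ra_\eta=\eta\,(r\tilde s-s\tilde r)-r\tilde r .
\end{equation}

\begin{definition}
1. For $N\ge0$, let $\sS_N\subset\A^{2N}$ be the open set of pairs $(p,b)$, where $p$ is a monic polynomial of degree $N$ with simple non-zero roots and $b$ is a polynomial of degree $<N$.\\[5pt]
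2. For $(p,b)\in\sS_N$, let $R$ be the set of the $2N$ roots of $p(y^2)$. For $\eta\in R$, let $\Lambda_\eta$ be the space of germs $r/(y-\eta)+s+O(y-\eta)$ with
\[
s=\Bigl(b(\eta^2)-\frac1{2\eta}\Bigr)\,r .
\]
3. For $x\in\C$ and an integer $k$, let $F_k(x)$ be the space of functions $f(y)=e^{xy}\rho(y)$, with $\rho$ rational, such that\\[5pt]
i. $f$ is regular on $\C\setminus(R\cup\{0\})$ and has a pole of order $\le n+1$ at $0$,\\[3pt]
ii. the germ of $f$ at each $\eta\in R$ lies in $\Lambda_\eta$,\\[3pt]
iii. $\rho=c\,y^k+O(y^{k-1})$ at infinity, for some $c=c_k(f)\in\C$.
\end{definition}

\begin{lemma}\label{lem:Residue}
Take $f\in F_j(x)$ and $g\in F_k(x)$. If $j+k<-2$, then $\la[f],[g]\ra=0$. If $j+k=-2$, then $\la[f],[g]\ra=(-1)^kc_j(f)c_k(g)$.
\end{lemma}

\begin{proof}
The function $yf(y)g(-y)$ is rational, as the exponentials cancel. By \eqref{eqn:Pairing} we have $\la\Lambda_\eta,\Lambda_{-\eta}\ra_\eta=0$, so its residues at the points of $R$ vanish. Its residue at $0$ is therefore the coefficient of $y^{-1}$ in its expansion at infinity.
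\end{proof}

Let $X$ be the matrix, with rows and columns indexed by $R$, given by
\[
X_{\eta\eta}=b(\eta^2)+\frac1{2\eta},\qquad X_{\eta\nu}=\frac1{\nu-\eta}\quad(\nu\ne\eta).
\]

\begin{lemma}\label{lem:Curve}
1. If $x$ is not an eigenvalue of $X$, then $F_{-2}(x)$ has the basis
\begin{equation}\label{eqn:Formula}
f_i(x,y)=\frac{e^{xy}}{y}\Biggl(\frac1{y^{i}}-\sum_{\eta,\nu\in R}\frac{\bigl((xI-X)^{-1}\bigr)_{\eta\nu}}{(y-\eta)\,\nu^{i}}\Biggr),\qquad i=1,\ldots,n.
\end{equation}
2. There is a unique morphism $W_{p,b}:\P^1\to Z$ whose value at each such $x$ is the span of $[f_1],\ldots,[f_n]$, and $W_{p,b}$ is horizontal.
\end{lemma}

\begin{proof}
An element of $F_{-2}(x)$ has the form
\[
\frac{e^{xy}}{y}\Bigl(\sum_{i=1}^n\frac{\mu_i}{y^{i}}+\sum_{\eta\in R}\frac{\gamma_\eta}{y-\eta}\Bigr).
\]
The logarithmic derivative of $e^{xy}/y$ at $\eta$ is $x-1/\eta$, so such a function lies in $\Lambda_\eta$ if and only if
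\[
\Bigl(x-b(\eta^2)-\frac1{2\eta}\Bigr)\gamma_\eta+\sum_{\nu\ne\eta}\frac{\gamma_\nu}{\eta-\nu}+\sum_i\frac{\mu_i}{\eta^{i}}=0 .
\]
The first two terms add up to $((xI-X)\gamma)_\eta$, which gives (1).

The classes $[f_i]$ depend rationally on $x$. They are linearly independent, because $f_i$ has a pole of order exactly $i+1$ at $y=0$, and their span is isotropic by Lemma~\ref{lem:Residue}. We obtain a rational map, and hence a morphism, from $\P^1$ to $Z$. The spaces $\Lambda_\eta$ do not depend on $x$, so $\partial_xf_i$ lies in $F_{-1}(x)$. Lemma~\ref{lem:Residue} now gives $\la[\partial_xf_i],[f_j]\ra=0$.
\end{proof}

\begin{ex}
For $N=0$ we have $f_i=e^{xy}y^{-i-1}$, which gives the Veronese curve. For $N=1$, let $s$ be the root of $p$ and put $t=x-b$. The matrix $X-bI$ has square zero, and \eqref{eqn:Formula} gives
\[
f_1=e^{xy}\Bigl(\frac1{y^2}-\frac{2(st+y)}{st^2\,y\,(y^2-s)}\Bigr),\qquad
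f_2=e^{xy}\Bigl(\frac1{y^3}-\frac{2}{st\,(y^2-s)}\Bigr).
\]
If $n=1$, then $[f_1]=y^{-2}+hy^{-1}+h^2/2$ with $h=x+2/(st)$, a map of degree two to the conic $Z$. If $n=2$, the theorem below says that $f_1$ and $f_2$ give, up to the action of $G$, the general full minimal two-sphere of area $16\pi$ in $S^4$.
\end{ex}

\section{Curves and spectral data}

From now on we suppose that $d\ge\delta$, and we put $N=d-\delta$. Note that
\begin{equation}\label{eqn:Dim}
\dim(G\times\sS_N)=n(2n+1)+2N=2d+n^2 .
\end{equation}

\begin{theorem}\label{thm:Main}
There is a dense open subset $\Omega\subset G\times\sS_N$ such that
\[
(g,p,b)\mapsto g\cdot W_{p,b}
\]
is an isomorphism of $\Omega$ onto a dense open subset of $\sH_{n,d}$. In particular, $\sH_{n,d}$ is an irreducible rational variety.
\end{theorem}

We prove this by constructing the inverse map. For $(z,\lambda)\in Y$, let $C$ be the skew-symmetric matrix with $C_{lm}=1/(z_l-z_m)$ for $l\neq m$, and put
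\[
P(y):=M-yC-\frac{y^2}2I,\qquad \Delta(y):=(-2)^d\det P(y).
\]
Since $P(y)^t=P(-y)$, the \emph{spectral polynomial} $\Delta$ is even. It is monic of degree $2d$. Let $\one=(1,\ldots,1)^t$, and define vectors $v(y)$ and $u(y)$ by
\[
v(y):=P(y)^{-1}\one,\qquad u_l(y):=e^{z_ly}v_l(y).
\]

\begin{definition}
A point $(z,\lambda)\in Y$ is \emph{regular} if $M$ has corank $n$ and $\Delta(y)=y^{2\delta}p(y^2)$ for a polynomial $p$ with simple non-zero roots. We let $\sT^0\subset\sT$ be the set of tuples for which $(z,\lambda)$ is regular.
\end{definition}

The next three sections show that $\sT^0$ is open and dense in $\sT$, that the Laurent expansions of $u$ at a regular point define a polynomial $b$ and a plane $L\in Z$, and that the curve can be recovered from these data. Granting this, we conclude as follows.

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
The variety $\sT$ is non-empty by Example~\ref{ex:Monomial} and Lemma~\ref{lem:Chart}(2), and $\sT^0$ is open and dense in it by Proposition~\ref{prop:Dense}. Take a point of $\sT^0$, with associated curve $W$. Proposition~\ref{prop:Data} attaches to it a pair $(p,b)\in\sS_N$ and a plane $L\in Z$, which do not depend on the order of the $z_l$. By Proposition~\ref{prop:Recover}, there is a unique $g\in G$ with $gL=K$ and $gW_{p,b}=W$. This defines a map
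\[
\sigma:\sT^0/\mathfrak S_d\to G\times\sS_N .
\]
The point $(g,p,b)$ determines $W$, so $\sigma$ is injective by Lemma~\ref{lem:Chart}(2).

The conditions defining $p$, $b$, $L$ and $g$ are algebraic (see Remark~\ref{rem:Algebraic}), so the graph of $\sigma$ is constructible. As we are in characteristic zero, $\sigma$ is a morphism on a dense open subset. By Lemma~\ref{lem:Chart}(3), \eqref{eqn:Dim} and injectivity, every irreducible component of $\sT^0/\mathfrak S_d$ dominates the irreducible variety $G\times\sS_N$. Using injectivity again, there is only one component, and $\sigma$ is birational.

It follows from Lemma~\ref{lem:Chart}(2) that $\sH_{n,d}$ is irreducible and that $\sT^0/\mathfrak S_d\to\sH_{n,d}$ is birational. By construction, the composition of this morphism with $\sigma^{-1}$ is given on a dense open set by $(g,p,b)\mapsto gW_{p,b}$.
\end{proof}

\begin{corollary}
The field $\C(\sH_{n,d})^G$ is purely transcendental over $\C$, with the $2N$ coefficients of $p$ and $b$ as a basis. Thus the birational type of the quotient of $\sH_{n,d}$ by $G$ depends only on the excess $N=d-n(n+1)/2$.
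\end{corollary}

\begin{proof}
The birational map of the theorem is equivariant for the action of $G$ on the first factor of $G\times\sS_N$ by left translation.
\end{proof}

\section{The spectral polynomial}

Fix $(z,\lambda)\in Y$. Let $e(y)$ be the column vector with entries $e^{z_ly}$, and let $\Gamma(y)$ be the conjugate of $P(y)$ with entries
\[
\Gamma(y)_{lm}=e^{(z_l-z_m)y}P(y)_{lm}.
\]
For $w\ne0$, the derivative of $e^{wy}(w^{-2}-yw^{-1})$ with respect to $y$ is $-ye^{wy}$. The diagonal entries of $\Gamma$ are $\lambda_l-y^2/2$. Therefore
\begin{equation}\label{eqn:Gamma}
\Gamma(y)=M-\int_0^y s\,e(s)\,e(-s)^t\,ds,\qquad \Gamma(y)^t=\Gamma(-y),\qquad u(y)=\Gamma(y)^{-1}e(y).
\end{equation}

Let $k$ be the corank of $M$. For $a\in\C^d$ we have
\[
a\cdot e(y)=\sum_{j\ge0}\frac{y^j}{j!}\sum_la_lz_l^j,\qquad
h_a(x)=\sum_{j\ge0}x^{-j-1}\sum_la_lz_l^j ,
\]
and neither series is zero if $a\ne0$. So $\ker M$ has a basis $a^1,\ldots,a^k$ such that
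\[
a^i\cdot e(y)=y^{o_i-1}+O(y^{o_i}),\qquad 1\le o_1<\cdots<o_k,
\]
and then $h_{a^i}$ vanishes at $x=\infty$ to order exactly $o_i$. Let $S$ be an invertible $d\times d$ matrix whose first columns are $a^1,\ldots,a^k$, and put
\[
J(y)=\diag(y^{o_1},\ldots,y^{o_k},1,\ldots,1).
\]

\begin{lemma}\label{lem:Zero}
We have $S^t\,\Gamma(y)\,S=J(y)\,\Gamma_1(y)\,J(-y)$, where $\Gamma_1$ is holomorphic and
\[
\Gamma_1(0)=\begin{pmatrix}\bigl(\frac1{o_i+o_j}\bigr)_{i,j}&0\\0&M_1\end{pmatrix}
\]
is invertible. In particular, $\Delta$ vanishes at $y=0$ to order $2\sum_io_i\ge k(k+1)$.
\end{lemma}

\begin{proof}
As $M$ is symmetric, $S^tMS$ is the direct sum of the zero matrix of size $k$ and an invertible matrix $M_1$. By \eqref{eqn:Gamma}, for $i,j\le k$ the $(i,j)$ entry of $S^t\Gamma S$ is
\[
-\int_0^ys\,\bigl(a^i\cdot e(s)\bigr)\bigl(a^j\cdot e(-s)\bigr)\,ds=\frac{y^{o_i}(-y)^{o_j}}{o_i+o_j}\,\bigl(1+O(y)\bigr).
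\]
In the same way, for $i\le k<j$ the $(i,j)$ and $(j,i)$ entries are $O(y^{o_i+1})$. This gives the factorization. The upper block of $\Gamma_1(0)$ is a Cauchy matrix, hence invertible.
\end{proof}

\begin{lemma}\label{lem:Finite}
Identify the even monic polynomials of degree $2d$ with $\A^d$. The morphism $Y\to\Conf_d\times\A^d$, $(z,\lambda)\mapsto(z,\Delta)$, has finite fibers.
\end{lemma}

\begin{proof}
Fix $z$, and give $y$ weight one and each $\lambda_l$ weight two. The part of $\Delta$ of highest weight is $\prod_l(y^2-2\lambda_l)$. So the coefficient of $y^{2d-2j}$ in $\Delta$ is a polynomial in $\lambda$ of degree $j$, whose leading form is $(-2)^j$ times the $j$th elementary symmetric function. These $d$ forms have no common zero in $\P^{d-1}$. A fiber therefore has no points at infinity, and so it is finite.
\end{proof}

\begin{proposition}\label{prop:Dense}
$\sT^0$ is open and dense in $\sT$.
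\end{proposition}

\begin{proof}
On $\sT$ the matrix $M$ has corank at least $n$. By Lemma~\ref{lem:Zero} we have $\Delta=y^{2\delta}p(y^2)$ on $\sT$, and the corank is exactly $n$ wherever $p(0)\neq0$. Hence $\sT^0$ is open.

Let $Y_k\subset Y$ be the locus where $M$ has corank $k$. On $Y_k$ the polynomial $\Delta$ is divisible by $y^{k(k+1)}$, so $\dim Y_k\le 2d-k(k+1)/2$ by Lemma~\ref{lem:Finite}. For $k\ge n$, the part of $\sT$ over $Y_k$ thus has dimension at most
\[
2d-\frac{k(k+1)}2+kn+\delta=2d+n^2-\frac{(k-n)(k-n+1)}2 .
\]
This is less than $2d+n^2$ if $k>n$. At a point of $Y_n$ which is not regular, $p$ lies in a proper closed subset of $\A^N$. So the part of $\sT$ over these points also has dimension less than $2d+n^2$. By Lemma~\ref{lem:Chart}(3), the complement of $\sT^0$ contains no component of $\sT$.
\end{proof}

\section{The conditions at the eigenvalues}

In this section and the next, $(z,\lambda)$ is a regular point, $\Delta=y^{2\delta}p(y^2)$, and $R$ is the set of roots of $p(y^2)$. By Lemma~\ref{lem:Zero} we have $\sum_io_i=\delta$, and hence
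\begin{equation}\label{eqn:Orders}
o_i=i,\qquad i=1,\ldots,n.
\end{equation}
It follows from \eqref{eqn:Gamma} that
\begin{equation}\label{eqn:Exact}
\frac{d}{dy}\,\Gamma(y)^{-1}=y\,u(y)\,u(-y)^t .
\end{equation}
A derivative has no residues, so
\begin{equation}\label{eqn:Isotropic}
\la u_l,u_m\ra_\eta=0\qquad\text{for all }l,m\text{ and all }\eta\in\C.
\end{equation}

\begin{proposition}\label{prop:Data}
1. The vector $u$ has a simple pole at each $\eta\in R$. There is a unique polynomial $b$ of degree $<N$ such that all the $u_l$ lie in the spaces $\Lambda_\eta$, $\eta\in R$, attached to $(p,b)$.\\[5pt]
2. The $u_l$ have poles of order $\le n+1$ at $0$, and their classes span an isotropic $n$-plane $L\subset E$. Taking the coefficients of $y^{-2},\ldots,y^{-n-1}$ gives an isomorphism $L\to\C^n$.
\end{proposition}

\begin{proof}
For (1), $\det\Gamma$ has a simple zero at $\eta$, so $\Gamma^{-1}$ has a pole of order exactly one. Thus $u$ has at most simple poles at $\pm\eta$, while the left side of \eqref{eqn:Exact} has a pole of order two at $\eta$. We may therefore write
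\[
u=\frac{r}{y-\eta}+s+\cdots,\qquad u=\frac{\tilde r}{y+\eta}+\tilde s+\cdots
\]
at $\eta$ and $-\eta$, with vectors $r,\tilde r\ne0$. By \eqref{eqn:Pairing} and \eqref{eqn:Isotropic}, we have $s\,\tilde r^t=r\,(\tilde s-\tilde r/\eta)^t$. Hence $s=q\,r$ and $\tilde s=(q+1/\eta)\,\tilde r$ for a unique scalar $q$. The requirements at $\eta$ and at $-\eta$ are then the same equation $b(\eta^2)=q+1/(2\eta)$. Since $p$ has $N$ distinct roots, these equations have a unique solution $b$ of degree $<N$.

For (2), Lemma~\ref{lem:Zero} gives
\[
S^{-1}u=J(-y)^{-1}\,\Gamma_1(y)^{-1}\,J(y)^{-1}S^te(y),
\]
and $yJ(y)^{-1}S^te(y)$ is holomorphic, with value $(1,\ldots,1,0,\ldots,0)^t$ at $y=0$, where $1$ occurs $n$ times. Using \eqref{eqn:Orders}, we see that the last $d-n$ entries of $S^{-1}u$ are regular at $0$, and that for $i\le n$ the $i$th entry is $(-1)^i\kappa_i\,y^{-i-1}+O(y^{-i})$, where
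\[
\sum_{j=1}^n\frac{\kappa_j}{i+j}=1,\qquad i=1,\ldots,n .
\]
These equations say that $1-\sum_j\kappa_j/(t+j)=\prod_i(t-i)/(t+i)$, so no $\kappa_j$ is zero. Thus the span of the $u_l$ lies in $y^{-n-1}\C[[y]]$ and contains series with poles of each of the orders $2,\ldots,n+1$. In particular $L\to\C^n$ is surjective. By \eqref{eqn:Isotropic} $L$ is isotropic, so $\dim L\le n$, and (2) follows.
\end{proof}

\begin{remark}\label{rem:Algebraic}
Despite the exponentials, $b$ and $L$ depend algebraically on $(z,\lambda)$. The Laurent coefficients of $u_l=e^{z_ly}v_l$ at $0$ are polynomials in $z_l$ and the Laurent coefficients of the rational function $v_l$. At $\eta\in R$ the same is true after dividing by $e^{z_l\eta}$, which does not affect the condition $u_l\in\Lambda_\eta$.
\end{remark}

\section{Recovering the curve}

We keep the notation of \S5, and form the spaces $F_k(x)$ for the pair $(p,b)$ of Proposition~\ref{prop:Data}. For $x\in\C\setminus\{z_1,\ldots,z_d\}$, define the Baker function
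\[
\psi(x,y):=e^{xy}\Bigl(\frac1y+\sum_l\frac{v_l(y)}{x-z_l}\Bigr).
\]

\begin{lemma}\label{lem:Baker}
1. For $y\notin R\cup\{0\}$, the function $x\mapsto\psi(x,y)$ is admissible, with residue $u_l(y)$ at $z_l$.\\[5pt]
2. We have $\psi(x,\cdot)\in F_{-1}(x)$ and $c_{-1}(\psi)=1$. The class $w(x):=[\psi(x,\cdot)]$ lies in $L^\perp$, satisfies $\la w,w\ra=-1$, and is constant modulo $L$.\\[5pt]
3. For all but finitely many $x$, we have $W_{p,b}(x)\cap L^\perp=0$, and $w(x)$ is orthogonal to $W_{p,b}(x)$.
\end{lemma}

\begin{proof}
For (1), the coefficient of $x-z_l$ in the expansion of $\psi$ at $z_l$ is $e^{z_ly}$ times
\[
\frac{y^2}2v_l+1+y\,(Cv)_l-\sum_{m\ne l}\frac{v_m}{(z_l-z_m)^2}.
\]
By the $l$th row of the equation $P(y)v=\one$, this expression equals $\lambda_lv_l$.

For (2), let $\epsilon(y)$ be the column vector with entries $e^{(x-z_l)y}/(x-z_l)$. Then $\psi=e^{xy}/y+\epsilon^tu$ and $d\epsilon/dy=e^{xy}e(-y)$. By \eqref{eqn:Gamma} and \eqref{eqn:Exact},
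\[
\frac{d}{dy}\bigl(\epsilon^t\,\Gamma^{-1}\bigr)=e^{xy}u(-y)^t+y\,\bigl(\epsilon^tu(y)\bigr)\,u(-y)^t=y\,\psi(x,y)\,u(-y)^t .
\]
Hence $\la\psi,u_m\ra_\eta=0$ for all $m$ and $\eta$. By Proposition~\ref{prop:Data}, $\psi$ has a pole of order $\le n+1$ at $0$ and at most simple poles on $R$. Taking $\eta=0$, we get $w(x)\in L^\perp$. For $\eta\in R$, choose $m$ such that $u_m\in\Lambda_{-\eta}$ has a pole at $-\eta$. Then \eqref{eqn:Pairing} shows that $\psi\in\Lambda_\eta$. Since $v=O(y^{-2})$ at infinity, we have $\psi\in F_{-1}(x)$ and $c_{-1}(\psi)=1$.

Lemma~\ref{lem:Residue} now gives $\la w,w\ra=-1$. The space $L^\perp/L$ is a line with a non-degenerate form, so it has just two vectors of square $-1$. As $w$ is continuous on a connected set, it is constant modulo $L$.

For (3), let $x$ be different from the $z_l$ and from the eigenvalues of $X$. For $k\ge1$, the function $\partial_x^k\psi$ lies in $F_{k-1}(x)$ and has $c_{k-1}=1$, and by (2) its class lies in $L$. Let $f$ be a non-zero element of $F_{-2}(x)$. There is a $k\ge1$ with $f\in F_{-k-1}(x)$ and $c_{-k-1}(f)\ne0$. By Lemma~\ref{lem:Residue} we have $\la[f],[\partial_x^k\psi]\ra\ne0$, so $[f]\notin L^\perp$. The same lemma gives $\la[f],w(x)\ra=0$.
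\end{proof}

\begin{lemma}\label{lem:Kernel}
For $i=1,\ldots,n$, let $\psi_i(x)$ be the coefficient of $y^{-i-1}$ in the expansion of $\psi$ at $y=0$. There is a basis $\tilde a^1,\ldots,\tilde a^n$ of $\ker M$ such that each $\psi_i-h_{\tilde a^i}$ is constant.
\end{lemma}

\begin{proof}
Each $v_l$ has a pole of order $\le n+1$ at $0$. So $\psi_i$ is a sum of terms $Q_l(x)/(x-z_l)$, where the $Q_l$ are polynomials of degree $\le n-i$. In particular $\psi_i$ is rational, and its pole at infinity, if any, has order less than $n$. It is admissible by Lemma~\ref{lem:Baker}(1).

Suppose that $\psi_i$ has a pole of order $j\ge1$ at infinity. By \eqref{eqn:Orders}, the admissible function $h_{a^j}$ vanishes there to order exactly $j$. The rational form $h_{a^j}\,d\psi_i$ then has a non-zero residue at infinity and no other residue, which is impossible. Hence $\psi_i$ is regular at infinity, and differs by a constant from $h_{\tilde a^i}$, where $\tilde a^i$ is its vector of residues. Admissibility gives $M\tilde a^i=0$.

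By Lemma~\ref{lem:Baker}(1), $\tilde a^i_l$ is the coefficient of $y^{-i-1}$ in $u_l$. The matrix $(\tilde a^i_l)$ thus has rank $n$, by Proposition~\ref{prop:Data}(2), and $\ker M$ has dimension $n$.
\end{proof}

\begin{proposition}\label{prop:Recover}
Let $W$ be the curve attached to a point $(z,\lambda,A,W_0)$ of $\sT^0$. There is a unique $g\in G$ such that $gL=K$ and $gW_{p,b}=W$.
\end{proposition}

\begin{proof}
Choose $g_1\in G$ with $g_1L=K$, and put $\tilde W=g_1W_{p,b}$. By Lemma~\ref{lem:Baker}(3), this horizontal curve meets $U$. Let $\tilde\alpha$, $\tilde B$ be its coordinates. The vectors of $K^\perp$ orthogonal to $\tilde W(x)$ are the multiples of $(0,1,-\tilde\alpha(x))$. Parts (2) and (3) of Lemma~\ref{lem:Baker} therefore give
\[
g_1w(x)=c\,\bigl(0,1,-\tilde\alpha(x)\bigr),
\]
where $c$ is a constant with $c^2=-1$. Now $w'(x)$ lies in $L$, and its image under the isomorphism $L\to\C^n$ of Proposition~\ref{prop:Data}(2) is $(\psi_1',\ldots,\psi_n')$. So $\tilde\alpha'$ is obtained from this vector by a constant invertible matrix. By Lemma~\ref{lem:Kernel}, the $\tilde\alpha_i'$ form a basis of the space $\{h_a'\mid a\in\ker M\}$. In particular $\tilde\alpha$ is regular at infinity, and by \eqref{eqn:Hor} so is $\tilde B$. Thus $\tilde W(\infty)\in U$.

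The derivatives $\alpha_i'$ of the coordinates of $W$ form a basis of the same space. The stabilizer of $K$ in $G$ is the semi-direct product of $\GL_n$ and a unipotent group. The group $\GL_n$ acts on the coordinate $\alpha$ of $U$ by its standard representation. The unipotent group acts simply transitively on $U$, and changes $\alpha$ by translations. Hence there is a unique element $g_2$ of the stabilizer such that $g_2\tilde W$ and $W$ have the same derivative $\alpha'$ and the same value at infinity. By \eqref{eqn:Hor}, these two conditions are equivalent to $g_2\tilde W=W$. So $g=g_2g_1$ is the unique solution.
\end{proof}

This completes the proof of Theorem~\ref{thm:Main}.

\section{Harmonic spheres with rational coefficients}

Say that a map $S^2\to S^m$ is \emph{defined over $\Q$} if its components are rational functions, with coefficients in $\Q$, of the coordinates of $S^2\subset\R^3$. By stereographic projection, this is the same as asking that they lie in $\Q(\operatorname{Re}x,\operatorname{Im}x)$. A system of polynomial equations over $\Q$ may of course have few rational solutions, so the algebraicity in Theorem~\ref{thm:Calabi} does not by itself provide many such maps. The parametrization does.

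\begin{corollary}
Every harmonic map $S^2\to S^m$ is a $C^\infty$ limit of harmonic maps of the same area which are defined over $\Q$.
\end{corollary}

\begin{proof}
By the Cayley transform, the rational orthogonal matrices are dense in the orthogonal group of $\R^{m+1}$. This settles the case of constant maps. By Theorem~\ref{thm:Calabi}, it also reduces us to a map $\pi\circ W:S^2\to S^{2n}$ with $W\in\sH_{n,d}$.

In the basis given by the powers of $y$, the form on $E$ is the sum of $n$ hyperbolic planes and a line spanned by a vector of square $-1$. We may therefore take the isometry $E\cong\R^{2n+1}\otimes\C$ to be defined over $\Q(i)$. Again by the Cayley transform, the $\Q(i)$-points of $G\times\A^{2N}$ are dense in the classical topology, so those lying in $\Omega$ are dense in $\Omega$. By Theorem~\ref{thm:Main}, the image of $\Omega$ is Zariski open and dense in $\sH_{n,d}$, hence dense in the classical topology. So $W$ is a limit in $\sH_{n,d}$ of curves $gW_{p,b}$ with $g$, $p$ and $b$ defined over $\Q(i)$. These curves are defined over $\Q(i)$, since \eqref{eqn:Formula} is symmetric in the elements of $R$. Convergence in $\sH_{n,d}$ is convergence of tuples of binary forms of degree $d$ without common zero, so it implies $C^\infty$ convergence.

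It remains to see that $\pi\circ W$ is defined over $\Q$ if $W$ is defined over $\Q(i)$. Let $\Pi$ be the hermitian projector onto $W(x)$. Its entries lie in $\Q(i)(x,\bar x)$, so the real skew-symmetric matrix $i(\Pi-\overline\Pi)$ has entries in $\Q(\operatorname{Re}x,\operatorname{Im}x)$. This matrix annihilates $\pi(W(x))$ and is an orthogonal complex structure on the perpendicular hyperplane. Its vector of signed principal Pfaffians of size $2n$ is therefore $\pm\pi(W(x))$, with a sign independent of $x$.
\end{proof}

\end{document}
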